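# The Hanson–Toft conjecture fails for almost all clique sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson and Toft conjectured in 1987 that every $n$-vertex $(K_{t_1},\dots,K_{t_k})$-co-critical graph has at least $(r-2)n-\binom{r-1}{2}$ edges, where $r$ is the Ramsey number. For each $k\ge2$, we disprove this for all but finitely many choices of $t_1,\dots,t_k\ge3$. We show that the true minimum is always $\alpha n+O(1)$ for an integer $\alpha$, and we determine $\alpha$ up to an additive error $O_k(\max t_i)$. For $(K_t,K_t)$ we obtain $\alpha=t^2+O(t)$, whereas the conjectured value is exponential in $t$. Our construction also disproves Song's minimum-degree conjecture.

## 1. Introduction

Fix integers $k\ge2$ and $t_1\ge\dots\ge t_k\ge3$. A *coloured graph* is a finite graph whose edges have colours in $[k]$. An *$a$-clique* is a clique all of whose edges have colour $a$. A colouring is *good* if, for every $a$, it has no $a$-clique of order $t_a$. A graph is *Ramsey* if it has no good colouring. Let $r=R(t_1,\dots,t_k)$ be the least order of a Ramsey complete graph.

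A non-complete graph is *co-critical* if it is not Ramsey but adding any edge makes it Ramsey. For $n\ge r$, let $\operatorname{sat}(n)$ be the least number of edges in an $n$-vertex co-critical graph. This is the saturation number of the family of Ramsey-minimal graphs. The join of $K_{r-2}$ with an independent set of order $n-r+2$ is co-critical, and it was conjectured to be optimal in two senses.

**Conjecture A** (Hanson and Toft [10]). $\operatorname{sat}(n)=(r-2)n-\binom{r-1}{2}$ for all $n\ge r$.

**Conjecture B** (Song [14]; see also [3]). Every co-critical graph has minimum degree at least $r-2$.

### Previous results

- Chen, Ferrara, Gould, Magnant and Schmitt [5] proved Conjecture A for $(K_3,K_3)$ and $n\ge56$.
- Conjecture B was proved for $(K_3,K_3)$ by Galluccio, Simonovits and Simonyi [9], and for $(K_3,K_4)$ by Casas-Rocha, Snyder and Song [3]. The latter paper also gives the general minimum-degree bound $t_1+\sum_a t_a-2k-1$.
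- In August 2026, Song [14] proved that Conjecture B implies Conjecture A up to an additive constant. This gives $\operatorname{sat}(n)=7n+O(1)$ for $(K_3,K_4)$.

Both conjectures are recorded as open in [14]. To our knowledge, the construction of Hanson and Toft had not been improved for any choice of cliques.

### New results

A labelling $\lambda$ of the vertices of a good coloured graph by $[k]$ is *valid* if, for every $a$, no $a$-clique of order $t_a-1$ has all its vertices labelled $a$. Equivalently, the colouring stays good when we add a vertex joined to each $v$ in colour $\lambda(v)$.

Let $P$ be the least order of a good coloured graph with no valid labelling. This parameter comes from work of Burr, Erdős and Lovász [2] and of Fox, Grinshpun, Liebenau, Person and Szabó [8]. As we recall in Section 6,

$$(t_1-1)(t_2-1)\le P\le\prod_{a=1}^k(t_a-1).\tag{1}$$

**Theorem 1.** For every $k\ge2$ there is a constant $C_k$ with the following property. For all $t_1\ge\dots\ge t_k\ge3$ there is an integer $\alpha$ such that

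$$\operatorname{sat}(n)=\alpha n+O_{t_1,\dots,t_k}(1)\qquad\text{and}\qquad P-1\le\alpha\le P+C_kt_1.$$

Moreover, every co-critical graph has minimum degree at least $P-1$, and for every large $n$ some $n$-vertex co-critical graph has minimum degree at most $\alpha$.

**Corollary 2.**

1. We have $\alpha/r=O_k(\log t_1/t_1)$. Hence, for each $k\ge2$ and all but finitely many tuples $(t_1,\dots,t_k)$, Conjectures A and B fail for every sufficiently large $n$.
2. For $(K_s,K_t)$ with $3\le s\le t$, we have $\alpha=(s-1)(t-1)+O(t)$, with an absolute implied constant.
3. If every $t_a$ equals $t$, then $\alpha=(1+O_k(1/t))\,s_k(K_t)$. Here $s_k(K_t)$ is the smallest minimum degree of a minimal $k$-colour Ramsey graph for $K_t$.

The constant $C_k$ is very large, and we do not identify the smallest counterexample.

### Method

Our starting point is the idea used by Chakraborti, Hendrey, Lund and Tompkins [4] for rainbow saturation. They join a large independent set to a small core whose cliques cannot all be spoiled by the choice of colour of a new edge. They then show that the least order of such a core is the leading coefficient of the saturation number. Section 2 proves the corresponding reduction for co-critical graphs.

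In our problem the whole graph may be recoloured, so the colouring of the core must be enforced by a large auxiliary graph. Graphs that enforce a colouring go back to [2]. The new difficulty is that the small core must also prevent every edge between the independent set and the auxiliary graph. We achieve this by attaching the auxiliary vertices to the core according to an error-correcting code. Sections 3–5 carry this out.

## 2. The leading coefficient

To *double* a vertex $x$ is to add a new vertex whose neighbourhood is the closed neighbourhood $N[x]$. A vertex $x$ of a non-Ramsey graph $G$ is *frozen* if

- $G+xw$ is Ramsey for every $w\notin N[x]$, and
- doubling $x$ produces a Ramsey graph.

**Define $\alpha$ to be the least degree of a frozen vertex in any non-Ramsey graph.** Every vertex of $K_{r-1}$ is frozen, so $\alpha$ exists. In this section, "bounded" means bounded in terms of $t_1,\dots,t_k$.

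**Lemma 3.** We have $\alpha\ge P-1$, and every co-critical graph has minimum degree at least $P-1$.

*Proof.* Suppose $G'$ is Ramsey and $G'-z$ has a good colouring. The coloured graph induced on $N(z)$ has no valid labelling, so $d(z)\ge P$. Apply this to the new vertex obtained by doubling a frozen vertex. For the second claim, apply it to a vertex of minimum degree after adding one edge at that vertex. ∎

**Lemma 4.** For all large $n$ there is an $n$-vertex co-critical graph with at most $\alpha n+O(1)$ edges and a vertex of degree $\alpha$.

*Proof.* Let $x$ be frozen in $G$, with degree $\alpha$. Add edges to $G$ to obtain a maximal non-Ramsey graph $G'$. This does not change $N(x)$. Now add $n-|V(G)|\ge1$ copies of $x$, each with neighbourhood $N(x)$.

Copying the colours at $x$ shows that the result is not Ramsey. Adding any edge creates either a copy of $G'+e$ for a non-edge $e$ of $G'$, or a copy of $G$ with $x$ doubled. Both are Ramsey. ∎

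**Lemma 5.** A co-critical graph $G$ has a bounded number of vertices of degree less than $\alpha$.

*Proof.* Suppose there are sufficiently many. Pass to an independent subset and apply the Erdős–Rado sunflower lemma to the neighbourhoods, allowing repeated sets. This gives an independent set $X$ of more than $k^\alpha$ such vertices and a set $K$ with $N(x)\cap N(y)=K$ for all distinct $x,y\in X$.

For $Y\subseteq X$, obtain $G_Y$ by adding, for each $y\in Y$, a vertex $y^*$ with neighbourhood $N_G[y]$. Choose $Y$ maximal such that $G_Y$ is not Ramsey.

Any $x\in X\setminus Y$ is frozen in $G_Y$. Indeed, adding $xw$ with $w\in V(G)$ creates $G+xw$, adding $xy^*$ creates a copy of $G+xy$, and doubling $x$ gives $G_{Y\cup\{x\}}$. But $x$ still has degree less than $\alpha$. Hence $Y=X$.

Take a good colouring of $G_X$. Since $|K|<\alpha$, there are distinct $x,y\in X$ such that $x^*$ and $y^*$ send the same colour to each vertex of $K$. Consider the copy of $G$ in which $y^*$ replaces $y$. Add to it the edge $xy^*$, in the colour of $xx^*$.

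Since $G$ is co-critical, this creates a forbidden monochromatic clique. It consists of $x$, $y^*$ and vertices of $K$. Replacing $y^*$ by $x^*$ gives a forbidden clique in $G_X$, a contradiction. ∎

The next proof is Day's bootstrap percolation argument [6], in the coloured form used by Song [14]. We include it because we must allow boundedly many vertices of small degree.

**Lemma 6.** Every $n$-vertex co-critical graph $G$ has at least $\alpha n-O(1)$ edges.

*Proof.* Fix a good colouring. For $T\subseteq V(G)$, obtain $\overline T$ from $T$ by repeatedly adding vertices with at least $\alpha$ neighbours in the current set. Call a vertex *bad* if it lies outside $\overline T$ and has degree less than $2\alpha$. If no vertex is bad, then

$$e(G)\ge\alpha(|\overline T|-|T|)+\tfrac12\sum_{v\notin\overline T}d(v)\ge\alpha(n-|T|).$$

It therefore suffices to find a bounded set $T$ with no bad vertices.

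Give a vertex $z$ weight $\alpha+1$ if $z\in T$, weight $\alpha$ if $z\in\overline T\setminus T$, and weight $|N(z)\cap T|<\alpha$ otherwise. Enlarging $T$ decreases no weight and creates no bad vertex.

Start with $T$ equal to the set of vertices of degree less than $\alpha$, which is bounded by Lemma 5. In each round, classify the bad vertices by their coloured edges to $T$. There are at most $(k+1)^{|T|}$ classes. For each class, choose a member $y$ and a neighbour $x\notin\overline T$ of $y$. Such an $x$ exists because $d(y)\ge\alpha$. Simultaneously for all classes, add to $T$ the at most $\alpha$ vertices of $\{x\}\cup(N(x)\cap\overline T)$.

Let $y'$ be in the class of $y$ and remain bad. We claim that some neighbour of $y'$ gains weight. Here $T$ and $\overline T$ denote the sets before the round. If $y'$ is adjacent to $x$, then $x$ is such a neighbour.

Otherwise let $a$ be the colour of $xy$. By co-criticality, some $a$-clique $K$ of order $t_a-2$ is joined in colour $a$ to both $x$ and $y'$. If $K\subseteq T$, then $K\cup\{x,y\}$ is a forbidden clique. So there is $z\in K\setminus T$. If $z\in\overline T$, then $z$ enters $T$. If not, then its neighbour $x$ enters $T$. In either case $z$ gains weight.

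The neighbours of a bad vertex have total weight less than $2\alpha(\alpha+1)$. So after $2\alpha(\alpha+1)$ rounds no bad vertex remains, and $T$ is still bounded. ∎

To prove Theorem 1, it remains to construct a frozen vertex of degree at most $P+C_kt_1$.

## 3. The core

Define the following constants, which depend only on $k$:

$$\ell=40k(2k)^k,\qquad D=16k^3,\qquad q=2^{20k(D^{k+1}+1)}.$$

Let $B$ be a good coloured graph of order $P$ with no valid labelling, and fix $v_0\in V(B)$. For each $a\in[k]$ and $\beta\in[\ell]$, let $M_{a,\beta}$ be a complete $(t_a-2)$-partite graph in colour $a$, with each part a copy of $[q]$. When $t_a=3$, this is an independent set. We call $\bigcup_aV(M_{a,\beta})$ the *bank* $\beta$.

To form the *core* $S$, take the disjoint union of $B-v_0$ and all the $M_{a,\beta}$. Join each vertex of $M_{a,\beta}$ to $B-v_0$ exactly as $v_0$ is joined to it in $B$, but omit the edges of colour $a$. We also write $S$ for its vertex set. With $C_k=k\ell q$,

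$$|S|=P-1+\ell q\sum_a(t_a-2)\le P+C_kt_1.\tag{2}$$

Note that no edge of colour $a$ in $S$ leaves $M_{a,\beta}$.

**Lemma 7.** The core is good and has a valid labelling. Every valid labelling gives label $a$ to every vertex of every $M_{a,\beta}$.

*Proof.* An $a$-clique meeting some $M_{a,\beta}$ lies inside it, so it has order at most $t_a-2$. Any other $a$-clique has at most one vertex in the banks, so it corresponds to an $a$-clique of $B$. Thus $S$ is good.

By the minimality of $P$, the graph $B-v_0$ has a valid labelling. Labelling each $M_{a,\beta}$ with $a$ extends it to a valid labelling of $S$.

Suppose a valid labelling of $S$ gives a vertex $v$ of $M_{a,\beta}$ a label $j\ne a$. Keep its labels on $B-v_0$ and give $v_0$ the label $j$. The vertices $v$ and $v_0$ have the same neighbours in colour $j$ in $B-v_0$. So this is a valid labelling of $B$, a contradiction. ∎

### Codes

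Put $d_a=\lfloor t_a/(20k)\rfloor$, so that $d_a\le t_a-3$. A word in $[q]^{t_a-2}$ agrees in more than $d_a$ positions with at most $2^{t_a}q^{t_a-3-d_a}$ words, itself included. The Gilbert–Varshamov greedy argument therefore gives a set $\mathcal C_a\subseteq[q]^{t_a-2}$ in which distinct words agree in at most $d_a$ positions, with

$$|\mathcal C_a|\ge q^{d_a+1}2^{-t_a}\ge2^{D^{k+1}t_a}.\tag{3}$$

Let

$$\Omega=[\ell]\times\mathcal C_1\times\dots\times\mathcal C_k.$$

For $y=(\beta,y_1,\dots,y_k)\in\Omega$, we call $\beta$ the bank of $y$. The word $y_a$ selects one vertex from each part of $M_{a,\beta}$. These vertices form an $a$-clique $A_a(y)$ of order $t_a-2$.

### Profiles

A *profile* is a way of joining one new vertex to $S$ by coloured edges such that

- the resulting coloured graph is good, and
- for some $y\in\Omega$, the new vertex is joined in colour $a$ to all of $A_a(y)$ for each $a$, and it has at most two other neighbours in $S$.

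Let $\mathcal P$ be the set of profiles. Obtain $F$ from $S$ by adding pairwise non-adjacent vertices $w_p$, one with each profile $p\in\mathcal P$. The colouring $c$ of $F$ is good.

Call a permutation $\pi$ of $[k]$ a *symmetry* if $t_{\pi(a)}=t_a$ for all $a$. Symmetries preserve good colourings.

**Proposition 8.** There is a good coloured graph $H$, containing $F$ as an induced coloured subgraph, such that:

1. every vertex of $H-S$ is joined to $S$ according to a profile;
2. every good colouring of the underlying graph of $H$ restricts on $F$ to $\pi\circ c$ for some symmetry $\pi$.

We prove this in Section 5.

## 4. Constructing a frozen vertex

We first glue together copies of $H$ so that every vertex outside $S$ plays the role of some $w_p$.

**Lemma 9.** There is a good coloured graph $H^*\supseteq S$, with $V(H^*)\ne S$, such that every vertex outside $S$ is the image of some $w_p$ under a colour-preserving injective homomorphism $H\to H^*$ fixing $S$ pointwise.

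*Proof.* Let $V=V(H)\setminus S$, and let $p(w)$ be the profile of $w\in V$. Two vertices with the same profile are non-adjacent. Indeed, an edge of colour $a$ between them would extend some $A_a(y)$ to an $a$-clique of order $t_a$.

Let $(e_w)_{w\in V}$ be the standard basis of $\mathbb F_2^V$. The vertex set of $H^*$ is $S\cup(\mathcal P\times\mathbb F_2^V)$. For $\gamma\in\mathbb F_2^V$, let $\iota_\gamma$ be the injection that fixes $S$ and satisfies

$$\iota_\gamma(w)=(p(w),\gamma+e_w)\qquad(w\in V).$$

The coloured edges of $H^*$ are the images of those of $H$ under these maps. Each vertex $(p,\xi)$ is joined to $S$ according to $p$, and it equals $\iota_\gamma(w_p)$ for $\gamma=\xi+e_{w_p}$.

Consider an edge between $(p,\xi)$ and $(p',\xi')$ arising from $ww'$. We have $p\ne p'$, so $\xi+\xi'=e_w+e_{w'}$ determines $w$ and $w'$, and hence $\gamma$. In particular, the colouring is well defined.

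Now consider a triangle in $H^*-S$. Its vertices have distinct profiles, and the three vectors $e_w+e_{w'}$ of its edges sum to zero. Let $(p,\xi)$ be one of its vertices, and look at the coordinates indexed by vertices of profile $p$. These show that the two edges at $(p,\xi)$ use the same preimage $w$. They therefore have the same $\gamma=\xi+e_w$.

It follows that every clique of $H^*$, together with its edges, lies in a single copy $\iota_\gamma(H)$. Hence $H^*$ is good. ∎

**Proof of Theorem 1, assuming Proposition 8.** Obtain $G$ from the underlying graph of $H^*$ by adding a vertex $x$ with neighbourhood $S$. Since $S$ has a valid labelling, $G$ is not Ramsey. We show that $x$ is frozen.

Suppose $G+xw$ has a good colouring, where $w\notin N[x]$. Choose a copy of $H$ in which $w$ plays the role of some $w_p$. By Proposition 8, after applying a symmetry we may assume that $S\cup\{w\}$ has its original colouring. So, for some $y\in\Omega$ and every $a$, the vertex $w$ is joined in colour $a$ to the $a$-clique $A_a(y)$.

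The edges from $x$ to $S$ define a valid labelling. By Lemma 7, $x$ is also joined in colour $a$ to $A_a(y)$ for every $a$. Taking $a$ to be the colour of $xw$ gives an $a$-clique of order $t_a$, a contradiction.

Next suppose that doubling $x$, with new vertex $x^*$, gives a graph with a good colouring. Again we may assume that $S$ has its original colouring. By Lemma 7, both $x$ and $x^*$ are joined in colour $a$ to every $A_a(y)$. The edge $xx^*$ then completes a forbidden clique, whatever its colour.

Thus $\alpha\le|S|$. The theorem follows from (2) and Lemmas 3, 4 and 6. ∎

## 5. Proof of Proposition 8

We first use structural Ramsey theory to reduce to recolourings given by a fixed rule. This is in the spirit of the canonical functions of Bodirsky and Pinsker [1]. We then show that every such rule acts on $F$ as a symmetry.

### 5.1. Types and rules

Let $uv$ be an edge of $F$. A bank is *free for $uv$* if it contains neither $u$ nor $v$ and, when an endpoint lies outside $S$, contains no neighbour of that endpoint. The vertices $w_p$ are pairwise non-adjacent, and each has neighbours in at most three banks. So all but at most three banks are free for $uv$.

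A *type* describes how a new vertex is joined to $F$. There are two kinds.

- Each $y\in\Omega$ is a *plain type*. A vertex of this type is joined in colour $a$ to $A_a(y)$ for each $a$, and to nothing else in $F$.
- Suppose $uv\in E(F)$, $b\ne c(uv)$, and the bank of $y\in\Omega$ is free for $uv$. A vertex of the *marked type* $y^{uv,b}$ has the edges prescribed by $y$, and is also joined to $u$ and $v$ in colour $b$.

In the second case, freeness implies that neither $u$ nor $v$ sends an edge of colour $b$ to $A_b(y)$. Since also $c(uv)\ne b$, we have:

**(M)** A $b$-clique containing a vertex of type $y^{uv,b}$ and one of $u,v$ contains no other vertex of $F$.

A *typed graph* is a coloured graph $W$ with a type assigned to each vertex. Let $F*W$ be the disjoint union of $F$ and $W$ together with the edges prescribed by the types. Call $W$ *admissible* if $F*W$ is good. A single vertex of any type is admissible, using (M) in the marked case.

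A *configuration* is a typed graph whose vertices have distinct types. We identify its vertices with their types.

A *rule* consists of

- a colouring $\varphi:E(F)\to[k]$;
- a colour $g(z,u)$ for each type $z$ and each of its prescribed neighbours $u$ in $F$;
- a map $f_{zz'}:[k]\to[k]$ for each unordered pair of distinct types $z,z'$.

For a configuration $Q$, the rule recolours $F*Q$ as follows. It uses $\varphi$ inside $F$, uses $g$ between $Q$ and $F$, and gives an edge $zz'$ of $Q$ with colour $a$ the new colour $f_{zz'}(a)$. The rule is *sound* if this recolouring is good for every admissible configuration $Q$.

We use the following theorem; for this formulation see [7, Theorem 1.2].

**Nešetřil–Rödl theorem** [12, 13]. Let $\mathcal K$ be a class of finite relational structures closed under isomorphism, induced substructures and free amalgamation. The last means gluing two members along a common, possibly empty, induced substructure without adding relations. For any linearly ordered members $\mathbf A,\mathbf B$ of $\mathcal K$ and any $m$, there is a linearly ordered member $\mathbf C$ with the following property: every $m$-colouring of the copies of $\mathbf A$ in $\mathbf C$ is constant on the copies inside some copy of $\mathbf B$. Here copies are induced and preserve the order.

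**Lemma 10.** There is an admissible typed graph $W$ such that, for every good colouring of the underlying graph of $F*W$, its restriction to $F$ is the colouring $\varphi$ of a sound rule.

*Proof.* Regard types as unary relations and colours as binary relations. Admissible typed graphs satisfy the hypotheses of the theorem. Indeed, if $W'$ is a free amalgam of $W_1$ and $W_2$, then every clique of $F*W'$ lies in $F*W_1$ or in $F*W_2$.

Fix a linear order on the types. Let $W_0$ be the disjoint union of all admissible configurations, ordered so that types are non-decreasing. Apply the theorem successively to the finitely many ordered admissible structures consisting of one vertex or one edge, and let $W$ be the result.

Given a new colouring of $F*W$, colour each edge of $W$ by its new colour. Colour each vertex of $W$ by the list of new colours on its edges to $F$. We obtain a copy of $W_0$ in which the list at a vertex depends only on its type, and the new colour of an edge depends only on its original colour and the types of its ends.

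This defines $g$ and $f$, with any unspecified values chosen arbitrarily. The copy contains every admissible configuration. So if the new colouring is good, the rule is sound. ∎

Take $H=F*W$. It satisfies part 1 of Proposition 8 by the definition of types. For part 2, **fix a sound rule** for the rest of this section. We must show that $\varphi=\pi\circ c$ for a symmetry $\pi$.

### 5.2. Finding the symmetry

Let $\mu$ be the uniform probability measure on $\Omega$.

**Lemma 11.** There are a symmetry $\pi$ and a set $X\subseteq\Omega$ with $\mu(X)\ge(2k)^{-k}$ that have the following property. For each colour $a$, every $Y\subseteq X$ with $|Y|\ge|X|/(10k)$ contains a set $Q$ of $t_a-1$ plain types such that

- the complete configuration on $Q$ in colour $a$ is admissible, and
- $f_{yy'}(a)=\pi(a)$ for all distinct $y,y'\in Q$.

We call such a set $Q$ an *$a$-witness*.

*Proof.* Set

$$\delta=\frac1{4k},\qquad L_a=16kt_a,\qquad\theta_a=2^{-D^{k+1-a}t_a}.$$

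Since $2k\le2^k$ and the $t_a$ are non-increasing,

$$\theta_a\le(2k)^{-kL_a}\le\frac\delta4\,2^{-L_a},\qquad\text{and}\qquad\theta_i\le\theta_a^D\quad\text{for }i<a.\tag{4}$$

Call $y,y'\in\Omega$ *$a$-separated* if $|A_a(y)\cap A_a(y')|\le d_a$. By (3), the elements not $a$-separated from a given $y$, including $y$ itself, have measure at most $\theta_a^D$.

Let $G_{a,j}$ be the graph on $\Omega$ whose edges are the $a$-separated pairs $yy'$ with $f_{yy'}(a)=j$. The *density* of a graph in a set $Y$ is the proportion of ordered pairs in $Y^2$ that are adjacent.

A configuration of plain types is admissible provided that, for every $a$, each of its $a$-cliques $K$ with $|K|\ge2$ satisfies

$$|K|+\Big|\bigcap_{y\in K}A_a(y)\Big|<t_a.\tag{5}$$

If the members of $K$ are pairwise $a$-separated, it suffices that $|K|+d_a<t_a$.

We will construct sets $\Omega=X_0\supseteq X_1\supseteq\dots\supseteq X_k$, with $\mu(X_a)\ge(2k)^{-a}$, and distinct colours $\pi(1),\dots,\pi(k)$ satisfying:

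**(R$_a$)** Every subset of $X_a$ of measure at least $\theta_a^2$ contains a clique of $G_{a,\pi(a)}$ of order $L_a$.

**(S$_a$)** For each $b\ne a$, the graph $G_{b,\pi(a)}$ has density less than $\delta$ in every subset of $X_a$ of measure at least $\theta_a$.

**Step 1: a consequence of (R$_a$).** *Assume (R$_a$). Let $Y\subseteq X_a$ have measure at least $\theta_a$, and let $\Gamma$ be a graph of density at least $\delta$ in $Y$. Then $Y$ contains disjoint cliques $Z,Z'$ of $G_{a,\pi(a)}$, each of order $t_a$, that are completely joined in $\Gamma$.*

At least $\delta|Y|/2$ vertices of $Y$ have at least $\delta|Y|/2$ $\Gamma$-neighbours in $Y$. By (4) and (R$_a$), these vertices include a clique $Z_0$ of $G_{a,\pi(a)}$ of order $L_a$.

A vertex of $Y$ has on average at least $\delta L_a/2$ $\Gamma$-neighbours in $Z_0$. So at least $\delta|Y|/4$ vertices have at least $\delta L_a/4=t_a$ such neighbours. By pigeonhole, some $t_a$-set $Z\subseteq Z_0$ has a common $\Gamma$-neighbourhood in $Y$ of measure at least $(\delta/4)2^{-L_a}\mu(Y)\ge\theta_a^2$. Apply (R$_a$) to this neighbourhood to find $Z'$.

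**Step 2: choosing $X_a$ and $\pi(a)$ to satisfy (R$_a$).** Assume the construction is complete for all $i<a$. Write $\theta=\theta_a$ and $J=[k]\setminus\{\pi(i):i<a\}$.

Let $Y\subseteq X_{a-1}$ have measure at least $\theta^{2k+2}$. By (4) and (S$_i$), the graphs $G_{a,\pi(i)}$ with $i<a$ have total density at most $1/4$ in $Y$. Pairs that are not $a$-separated form a proportion at most $\theta^{D-2k-2}\le1/4$ of $Y^2$. Hence, for some $j\in J$, some vertex of $Y$ has at least $|Y|/(2k)$ neighbours in $G_{a,j}[Y]$.

We now use the Erdős–Szekeres argument. Start with any subset of $X_{a-1}$ of measure at least $\theta^{2k+1}$. Choose such a vertex, pass to that neighbourhood, and repeat until $kL_a$ vertices have been chosen. By (4), the measure never falls below $\theta^{2k+2}$. Some $j$ is used at least $L_a$ times. Thus:

**(∗)** Every subset of $X_{a-1}$ of measure at least $\theta^{2k+1}$ contains a clique of order $L_a$ of $G_{a,j}$ for some $j\in J$.

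For each $j\in J$ separately, start from $X_{a-1}$ and repeatedly remove a set of measure at least $\theta^2$ containing no clique of $G_{a,j}$ of order $L_a$. Stop when this is impossible, and call the remainder $U_j$. At most $\theta^{-2}$ sets are removed for each $j$.

The set $X_{a-1}\setminus\bigcup_{j\in J}U_j$ is covered by at most $\theta^{-2k}$ intersections, each formed by choosing one removed set for every $j\in J$. By (∗), each intersection has measure less than $\theta^{2k+1}$. Their union therefore has measure at most $\theta\le\mu(X_{a-1})/2$.

Consequently some $U_j$ has measure at least $\mu(X_{a-1})/(2k)$. Set $X_a=U_j$ and $\pi(a)=j$. Then (R$_a$) holds.

**Step 3: proving (S$_a$).** For each $i\le a$, property (R$_i$) applied to $X_i$ gives a clique of $G_{i,\pi(i)}$ of order $t_i-d_i-1$. Colouring it with $i$ gives an admissible configuration by (5). The rule recolours it with $\pi(i)$, so soundness gives

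$$t_{\pi(i)}\ge t_i-d_i\ge\Big(1-\frac1{20k}\Big)t_i.\tag{6}$$

Let $j=\pi(a)$. Follow the sequence $j,\pi(j),\pi(\pi(j)),\dots$ until it first reaches an index $j'\ge a$. No term repeats, because $\pi$ is injective on $[a]$ and $j\ne\pi(i)$ for $i<a$. So this takes at most $k$ steps, and (6) gives

$$t_a\ge t_{j'}\ge\Big(1-\frac1{20k}\Big)^kt_j\ge\frac{19}{20}t_j.$$

Therefore

$$\lceil t_j/2\rceil+d_a\le\frac{10}{19}t_a+\frac12+\frac{t_a}{40}<t_a.\tag{7}$$

Suppose (S$_a$) fails for some $b\ne a$. Apply Step 1 with $\Gamma=G_{b,j}$, and shrink $Z$ and $Z'$ to orders $\lceil t_j/2\rceil$ and $\lfloor t_j/2\rfloor$. Colour the edges inside $Z$ and inside $Z'$ with $a$, and those between them with $b$.

This configuration satisfies (5). For colour $a$ this follows from (7). For colour $b$, cliques have order at most $2$, and $2+d_b<t_b$. But the rule recolours $Z\cup Z'$ as a $j$-clique of order $t_j$, contradicting soundness. This completes the induction.

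**Step 4: finding witnesses.** Put $X=X_k$. The map $\pi$ is now a permutation. Fix a colour $a$ and a set $Y\subseteq X$ with $|Y|\ge|X|/(10k)$. Then $\mu(Y)\ge4/\ell\ge\theta_i$ for every $i$. Each of the following accounts for at most a quarter of $Y^2$:

- pairs that are not $a$-separated;
- pairs with the same bank;
- edges of $\bigcup_{i\ne a}G_{a,\pi(i)}$, by (S$_i$).

So the graph $\Gamma$ of edges of $G_{a,\pi(a)}$ between different banks has density at least $1/4$ in $Y$. Apply Step 1. Let $Q$ consist of $t_a-1$ vertices of $Z\cup Z'$, with at most $\lfloor t_a/2\rfloor$ from each side. Then $Q$ is a clique of $G_{a,\pi(a)}$.

Colour $Q$ with $a$. For a subset meeting both sides, the intersection in (5) is empty. A subset of one side satisfies (5) because $\lfloor t_a/2\rfloor+d_a<t_a$. Hence $Q$ is an $a$-witness.

Finally, soundness applied to this witness gives $t_{\pi(a)}\ge t_a$. Summing over $a$ shows that equality always holds. Thus $\pi$ is a symmetry. ∎

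### 5.3. Passing the symmetry to $F$

Fix $\pi$ and $X$ as in Lemma 11. Call a subset of $X$ *small* if it has fewer than $|X|/(10k)$ elements. A set that is not small contains an $a$-witness for every $a$. Each bank accounts for at most $|\Omega|/\ell\le|X|/(40k)$ elements of $X$. Consequently:

**(†)** After deleting from $X$ the elements of at most five banks and at most $2k$ small sets, the remaining set is not small.

Fix an edge $uv$ of $F$ and a colour $b\ne c(uv)$. When the bank of $y$ is free for $uv$, write $y^+=y^{uv,b}$.

**Lemma 12.** Let $z,z'$ be distinct types of the form $y^+$. If the single edge $zz'$ in colour $a$ is admissible, then $f_{zz'}(a)=\pi(a)$.

*Proof.* Let $X'$ consist of those $y\in X$ whose bank is free for $uv$ and differs from the banks of $z$ and $z'$. This excludes at most five banks. A vertex of plain type $y\in X'$ has no common neighbour in $F$ with $z$ or with $z'$.

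We claim that, for distinct colours $i,j$, the set

$$\{y\in X':f_{zy}(i)=\pi(j)\}$$

is small. Otherwise it contains a $j$-witness $Q$. Colour $Q$ with $j$ and join $z$ to $Q$ in colour $i$. A monochromatic clique containing $z$ and a vertex of $Q$ has no further vertex in $Q$ or in $F$. So this configuration is admissible. The rule recolours $Q\cup\{z\}$ as a $\pi(j)$-clique of order $t_j=t_{\pi(j)}$, a contradiction. The same claim holds for $z'$.

Now fix $i\ne a$. By the claim and (†), the set of $y\in X'$ with $f_{zy}(i)=f_{z'y}(i)=\pi(i)$ contains an $i$-witness. Let $Q$ consist of $t_i-2$ of its elements. Colour $zz'$ with $a$, and colour every other pair in $Q\cup\{z,z'\}$ with $i$.

A monochromatic clique meeting both $Q$ and $\{z,z'\}$ has colour $i$, contains only one of $z,z'$, and avoids $F$. It therefore has order at most $t_i-1$. Since $Q$ and the edge $zz'$ are admissible, so is the whole configuration.

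The rule gives colour $\pi(i)$ to every edge of this $t_i$-vertex configuration other than $zz'$. Soundness forces $f_{zz'}(a)\ne\pi(i)$. This holds for all $i\ne a$, so $f_{zz'}(a)=\pi(a)$. ∎

**Lemma 13.** We have $\varphi(uv)\ne\pi(b)$.

*Proof.* Let $X'$ consist of those $y\in X$ whose bank is free for $uv$. For $Q\subseteq X'$, write $Q^+=\{y^+:y\in Q\}$.

We claim that, for $a\ne b$, the set

$$\{y\in X':g(y^+,u)=\pi(a)\}$$

is small. Otherwise it contains an $a$-witness $Q$. The complete configuration on $Q^+$ in colour $a$ is admissible: marking adds no edge of colour $a$, and a clique of any other colour contains at most one vertex of $Q^+$. By Lemma 12, the rule recolours $Q^+\cup\{u\}$ as a $\pi(a)$-clique of order $t_a$, a contradiction. The same claim holds for $v$.

By the claim and (†), the set of $y\in X'$ with $g(y^+,u)=g(y^+,v)=\pi(b)$ contains a $b$-witness. Let $Q$ consist of $t_b-2$ of its elements, and colour all pairs in $Q^+$ with $b$.

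This configuration is admissible. A $b$-clique meeting $Q^+$ and avoiding $u,v$ corresponds to a clique of $F*Q$, which is good. A $b$-clique meeting both $Q^+$ and $\{u,v\}$ has order at most $t_b-1$ by (M). A clique of any other colour contains at most one vertex of $Q^+$.

By Lemma 12 and the choice of $Q$, the rule gives colour $\pi(b)$ to every edge on $Q^+\cup\{u,v\}$ other than $uv$. This set has $t_b$ vertices, so soundness forces $\varphi(uv)\ne\pi(b)$. ∎

Lemma 13 holds, with the same $\pi$, for every edge $uv$ of $F$ and every $b\ne c(uv)$. Hence $\varphi=\pi\circ c$. This proves Proposition 8 and completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

We first verify the standard bounds (1).

For the lower bound, take a good coloured graph of order less than $(t_1-1)(t_2-1)$. A maximal family of disjoint $1$-cliques of order $t_1-1$ has at most $t_2-2$ members. Label their vertices $2$ and all other vertices $1$. This labelling is valid.

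For the upper bound, take the complete graph on $\prod_a[t_a-1]$, and colour each pair by the first coordinate in which it differs. This colouring is good. In a valid labelling, some value of the first coordinate must carry no label $1$. Within that class, some value of the second coordinate must carry no label $2$. Continuing in this way leaves a vertex with no possible label. So there is no valid labelling.

For $k=2$, the bounds in (1) coincide, and part 2 follows from Theorem 1. When all $t_a=t$, we have $P=s_k(K_t)$ by [8], and $P\ge(t-1)^2$ by (1). This gives part 3.

For part 1, put $\Pi=\prod_a(t_a-1)$. Since $\Pi\ge t_1$, Theorem 1 and (1) give

$$\alpha\le(1+C_k)\Pi.$$

To bound $r$, colour the complete graph of order $R(3,t_1)-1$ with colours $1$ and $2$ so that there is no $1$-clique of order $t_1$ and no triangle in colour $2$. Take $\lfloor(t_2-1)/2\rfloor$ copies and join them completely in colour $2$. Then, for $a=3,\dots,k$ in turn, take $t_a-1$ copies of the current graph and join them completely in colour $a$.

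The result is a good colouring of a complete graph. Since $\lfloor(t_2-1)/2\rfloor\ge(t_2-1)/3$,

$$r-1\ge\frac{R(3,t_1)-1}{3(t_1-1)}\,\Pi.$$

Kim [11] proved that $R(3,t)$ is at least a positive constant times $t^2/\log t$. Hence $\alpha/r=O_k(\log t_1/t_1)$.

In particular, $\alpha<r-2$ once $t_1$ is large enough in terms of $k$, which excludes only finitely many tuples. For every remaining tuple, Theorem 1 contradicts both Conjecture A and Conjecture B for all large $n$. ∎
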